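# Mean-field limits on arbitrary networks: the graphop conjecture and its sharp degree threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuehn conjectured that particle systems on networks converging to a graphop are described by the corresponding Vlasov equation. We determine exactly for which degree distributions this is true. If a logarithmic integral of the degree tail diverges, then action convergence of the networks implies convergence of the dynamics, at every edge density. The limit is the conjectured equation precisely when the graphop has no atoms, and we identify it in the other cases as well. Conversely, for every degree law whose integral converges, there are networks on which Kuramoto oscillators with independent uniform phases develop macroscopic order in zero time, in a random direction. The law of large numbers then fails, and the Vlasov equation loses uniqueness. The law of large numbers also fails on the standard rank-one scale-free network with exponent $2<\gamma<3$.

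## 1. Introduction

### 1.1 The problem

A *network* is a symmetric nonnegative $N\times N$ matrix $w=w^N$, with degrees $d_i=\sum_jw_{ij}$. Any scaling is included in $w$. We study, as $N\to\infty$,

$$X_i(t)=\xi_i(t)+\int_0^t\Big[b(X_i(s))+\sum_jw_{ij}f(X_i(s),X_j(s))\Big]ds,\qquad 0\le t\le T.\tag{1}$$

Here $X_i\in\mathbb R^\ell$, the drift $b$ is Lipschitz, and $f$ is bounded and Lipschitz. The *inputs* $\xi_i$ are independent random elements of $\mathcal C=C([0,T];\mathbb R^\ell)$, with laws $\lambda^N_i$. They carry the initial data and any natural frequencies or additive noise. The object of interest is the empirical measure

$$\mathcal L_N=\frac1N\sum_i\delta_{(d_i,X_i)}.$$

The basic example is the Kuramoto model

$$\dot\theta_i=\sum_jw_{ij}\sin(\theta_j-\theta_i).\tag{2}$$

A *graphop* [1] on a standard Borel probability space $(\Omega,m)$ is an operator $Ag(x)=\int g\,d\nu_x$ such that $\nu(dx,dy)=m(dx)\nu_x(dy)$ is a finite symmetric measure. Its degree function is $d(x)=\nu_x(\Omega)$. It is *atomless* if almost every $\nu_x$ is atomless. A network is a graphop $A_N$ on $[N]$ with the uniform measure $m_N$.

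*Action convergence* $A_N\to A$ means that for each $k$ the sets
$$\{\mathrm{Law}(g,A_Ng):\ g:[N]\to[-1,1]^k\}$$
converge to the corresponding set for $A$, in the Hausdorff distance induced by the Lévy–Prokhorov metric. This notion covers dense, intermediate and bounded-degree graphs [1].

Kuehn's conjecture ([2]; see also [3, §1.2]) is that if $A_N\to A$, then (1) is described in the limit by

$$\partial_t\rho_x+\operatorname{div}\Big(\rho_x\Big[b+\iint f(\cdot,v)\,\rho_y(dv)\,\nu_x(dy)\Big]\Big)=\frac{\sigma^2}2\Delta\rho_x .\tag{3}$$

We have written the equation for inputs $\xi_i=X_i(0)+\sigma B_i$, with independent Brownian motions $B_i$ and $\sigma\ge0$.

### 1.2 Previous results

* Mean-field limits for graphons were proved in [4, 5], among other works. Zhou [6] identified a natural topology in the dense case. Some unbounded kernels are treated in [7, 8], under additional assumptions on the kernel or the coefficients.
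* Gkogkas and Kuehn [3] derived (3) for continuous graphops of bounded degree on compact abelian groups, along networks constructed from the limit. Kuehn and Xu [9] treated continuous digraph measures in the same spirit.
* Jabin, Poyato and Soler [10] proved subsequential convergence to a Vlasov equation for all real matrices with uniformly bounded absolute row and column sums and $\max|w_{ij}|\to0$. After their main theorem they suggest that a bound on $\frac1N\sum_id_i^p$ for some $p>1$, together with small weights, should suffice.
* For locally convergent sparse graphs the limit is an infinite particle system [11, 12]. Chong and Klüppelberg [13] introduced partial mean-field approximations, which keep strong links and average weak ones.
* Sclosa and Tanzi [14] recently showed, for bounded row sums, that action convergence implies convergence of the *set* of trajectory laws obtained from all initial conditions. This does not identify the law selected by independent data.

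### 1.3 Results

For a probability measure $\mu$ on $[0,\infty)$ with finite mean, let $\tau(k)=\int_{(k,\infty)}u\,\mu(du)$. This is the edge mass carried by degrees above $k$. Our condition is

$$\int_1^\infty\log\frac1{\tau(k)}\,\frac{dk}{k^2}=\infty.\tag{LI}$$

It holds for bounded degrees, for exponential tails, and even for the tail $e^{-k/\log k}$. It fails for the tail $e^{-k/(\log k)^{1+\varepsilon}}$, for stretched exponentials, and for every power law.

**Inputs.** Let $\lambda:\Omega\to\mathcal P(\mathcal C)$ be Borel. The inputs are *compatible* with $\lambda$ if for every Borel $g:\Omega\to[-1,1]^k$ there are $g^N:[N]\to[-1,1]^k$ with
$$\mathrm{Law}(\lambda^N,g^N,A_Ng^N)\to\mathrm{Law}(\lambda,g,Ag).$$
If $A_N\to A$, this is automatic for i.i.d. inputs with a fixed law.

**The limit equation.** Call $A$ *balanced* if $\nu_x\{y\}=\nu_y\{x\}$ for $\nu$-a.e. $(x,y)$. In that case put $w(x,y)=\min(\nu_x\{y\},\nu_y\{x\})$ and write
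$$\nu_x=\sum_yw(x,y)\delta_y+\nu_x^c .$$
Then $\nu^c_x$ is atomless for a.e. $x$. Let $[x]$ be the connected component of $x$ in the graph $\{w>0\}$. It is countable, and the Lusin–Novikov theorem gives Borel maps $\gamma_n$ with $[x]=\{\gamma_n(x):n\ge1\}$.

Take independent inputs $\xi_x\sim\lambda_x$, $x\in\Omega$. A *field* is a family of random paths
$$X_x=\Xi\big(x,(\xi_{\gamma_n(x)})_{n\ge1}\big)$$
with $\Xi$ Borel. Thus $X_x$ depends only on the inputs in $[x]$. With $\rho_y(s)=\mathrm{Law}(X_y(s))$, the limit equation is

$$\begin{aligned}X_x(t)&=\xi_x(t)+\int_0^t\big[b(X_x(s))+F_x[X](s)\big]ds,\\ F_x[X]&=\sum_yw(x,y)f(X_x,X_y)+\iint f(X_x,v)\,\rho_y(dv)\,\nu_x^c(dy).\end{aligned}\tag{4}$$

For a network, (4) is (1). For an atomless graphop it is the McKean–Vlasov form of (3).

**Theorem 1 (limit theorem).** *Let $A_N\to A$, and let the inputs be compatible with $\lambda$. Assume that the degree law of $A$ satisfies (LI).*

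*(a) The graphop $A$ is balanced, (4) has a unique solution among fields (up to null sets), and*
$$\mathcal L_N\to\int\delta_{d(x)}\otimes\mathrm{Law}(X_x)\,m(dx)\qquad\text{weakly, in probability.}$$

*(b) The graphop $A$ is atomless if and only if $\max_jw_{ij}\to0$ in $m_N$-probability. In that case, for $\xi_x=X_x(0)+\sigma B_x$, the limit is given by the unique weak solution of (3).*

*(c) If $A$ is not atomless, then (3) gives the wrong limit for some smooth $f$ and i.i.d. initial data.*

No bound on the degrees of the finite networks is assumed, and $A$ need not have any regularity.

**Theorem 2 (sharpness).** *Let $\mu$ have finite mean and violate (LI). There exist a symmetric kernel $0\le W\in L^1((0,1)^2)$ with degree law $\mu$, and a sequence of networks, with the following properties.*

*(a) The step kernels $Nw^N$ converge to $W$ in $L^1$, hence in action, and $\max_{i,j}w_{ij}\to0$. For every $p\ge1$ such that $\mu$ has a finite $p$-th moment, $\frac1N\sum_id_i^p$ is bounded.*

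*(b) Start (2) from i.i.d. uniform phases, and let $r_N=\frac1N\sum_je^{\mathrm i\theta_j}$. For every $t>0$ there is $c(t)>0$ such that*
$$\mathbb P\big(|r_N(t)|\ge c(t)\big)\to1.$$

*(c) The Vlasov equation for (2) on $W$ has infinitely many solutions, all smooth in the phase, with the uniform initial density.*

The law of $r_N(t)$ is rotation invariant. Hence (b) excludes a deterministic limit of $\mathcal L_N$ along any subsequence. Together, the two theorems give a dichotomy.

> For a degree law $\mu$ with finite mean, the following are equivalent:
> 1. Condition (LI) holds.
> 2. Kuehn's conjecture holds for all atomless graphops with degree law $\mu$.
> 3. Equation (3) has unique solutions on all such graphops.

Take $\mu(k,\infty)=e^{-\sqrt k}$ in Theorem 2. This shows that the relaxation suggested in [10] fails on the torus, even if all degree moments are bounded.

The failure also occurs on the rank-one ("annealed") networks used in physics. For $w_{ij}=\kappa_i\kappa_j/N$, let $Z_N=\frac1N\sum_j\kappa_je^{\mathrm i\theta_j}$. Let
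$$Q(s)=\inf\{k\ge0:\mu(k,\infty)\le s\}$$
be the nonincreasing quantile function of $\mu$.

**Theorem 3 (scale-free networks).** *Consider (2) with $w_{ij}=\kappa_i\kappa_j/N$.*

*(a) Let $\kappa_i=(N/i)^{1/(\gamma-1)}$ with $2<\gamma<3$, and take i.i.d. uniform phases. There is $c>0$ such that, for every $t\in(0,1]$,*
$$\mathbb P\big(|Z_N(t)|\ge c\,t^{(\gamma-2)/(3-\gamma)}\big)\to1 .$$

*(b) Let $\kappa_i=Q(i/N)$, where $\mu$ has mean one and $\int_1^\infty k^{-2}\log\frac1{\mu(k,\infty)}\,dk<\infty$. Take independent phases: $\theta_1(0)=\pm\pi/2$ with equal probabilities, and every other phase equal to $0$ or $\pi$ with probabilities $3/4$ and $1/4$. For every $t>0$ there is $c(t)>0$ such that, with probability tending to one, $\int_0^t\operatorname{Im}Z_N$ has the sign of $\theta_1(0)$ and modulus at least $c(t)$.*

In both cases the step kernels converge in $L^1$, and the $d_i$ are uniformly integrable and proportional to the $\kappa_i$. So $\mathcal L_N$ has no deterministic limit. The synchronization *threshold* was predicted to vanish for $2<\gamma<3$ [15]. Part (a) shows that the *time* to the onset of order vanishes.

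Gkogkas and Kuehn [3, §6] ask for extensions to general node spaces, second-order models, general interactions, and graphops with $\|A\|_{p\to q}<\infty$. Theorem 1 provides the first three, for bounded Lipschitz $f$. For the last, a $(p,q)$ bound alone suffices **if and only if $p=1$ or $q=\infty$**. In those cases $d$ is bounded, so Theorem 1 applies. In all other cases, Theorem 3(b) with $Q(s)=\frac12\log^2(1/s)$ is a counterexample, since this $Q$ lies in every $L^p$ with $p<\infty$.

We also identify the exact topology that governs the dynamics. Define the Markov kernel
$$p_x=\frac{\delta_x+\nu_x}{1+d(x)},\qquad Pg=\frac{g+Ag}{1+d}.$$
For a finite tree $\mathcal T$ with root $o$, draw $x_o\sim m$. Given $x_v$, draw $x_u\sim p_{x_v}$ independently for the children $u$ of $v$. Let $\Pi$ be the partition of $\mathcal T$ recording which of the $x_v$ coincide. The *walk statistics* are the laws of $((d(x_v))_v,\Pi)$, for all $\mathcal T$. The *marked* walk statistics also record $(\lambda_{x_v})_v$.

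**Theorem 4 (the exact topology).** *Assume only that the degree laws of the networks converge in the Wasserstein distance $\mathcal W_1$ to a law satisfying (LI). Then $\operatorname{Var}\int\psi\,d\mathcal L_N\to0$ for every bounded Lipschitz $\psi$. Moreover, $\mathcal L_N$ converges in probability for all $\ell,b,f$ and all i.i.d. inputs if and only if the walk statistics converge.*

Condition (LI) is sharp as a condition on the degree law. We do not claim that it is necessary for each individual network. Our counterexamples are weighted networks, which is the setting of [3, 10].

## 2. An Osgood estimate

Let $\mu$ be the degree law of a graphop, and set $\omega(s)=\int_0^{s\wedge1}Q$. If $0\le g\le1$, then $d\cdot g\le kg+(d-k)_+$. Choosing $k=Q(\int g\,dm)$ gives

$$\int d\cdot g\,dm\le\omega\Big(\int g\,dm\Big).\tag{5}$$

If $\mu_N\to\mu$ in $\mathcal W_1$, then $Q_N\to Q$ in $L^1$, and so $\omega_N\to\omega$ uniformly.

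**Lemma 5.** *Condition (LI) holds if and only if $\int_{0+}ds/\omega(s)=\infty$.*

*Proof.* Both hold if $\mu$ has bounded support. Otherwise $Q>0$ on $(0,1)$, and we fix $s_0\in(0,1)$. We have $\{Q>k\}=(0,\mu(k,\infty))$ and $\omega(\mu(k,\infty))=\tau(k)$. By Tonelli's theorem,
$$\int_0^{s_0}\frac{ds}{\omega(s)}=\int_0^{s_0}\frac{Q(s)}{\omega(s)}\int_{Q(s)}^\infty\frac{dk}{k^2}\,ds=\int_{Q(s_0)}^\infty\log\frac{\omega(s_0)}{\tau(k)}\,\frac{dk}{k^2}.\qquad\square$$

Thus (LI) is an Osgood condition, analogous to Yudovich's condition for unbounded vorticity [16].

In Sections 2–4, $C$ denotes constants depending only on $b,f,T$. Write $\|u\|_t=\sup_{s\le t}|u(s)|$. Let $\Gamma v$ be the solution $u$ of $u=v+\int_0^\cdot b(u)$. Gronwall's lemma gives $\|\Gamma v-\Gamma v'\|_t\le C\|v-v'\|_t$. On a balanced graphop, define
$$\Phi(X)_x=\Gamma\Big(\xi_x+\int_0^\cdot F_x[X]\Big),\qquad \operatorname{dist}_t(X,Y)=\int\mathbb E\big[1\wedge\|X_x-Y_x\|_t\big]\,m(dx).$$
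The map $\Phi$ sends fields to fields, and (4) says that $X=\Phi X$. Fields are complete for $\operatorname{dist}_T$, which metrizes convergence in probability of the maps $\Xi$.

Put $e_x=\mathbb E[1\wedge\|X_x-Y_x\|_s]$. Since $f$ is bounded and Lipschitz,
$$\mathbb E\big|F_x[X](s)-F_x[Y](s)\big|\le C\int(e_x+e_y)\,\nu_x(dy).$$
Integrate in $x$, and use the symmetry of $\nu$ and (5). This yields

$$\operatorname{dist}_t(\Phi X,\Phi Y)\le C_0\int_0^t\omega\big(\operatorname{dist}_s(X,Y)\big)\,ds,\tag{6}$$

with $C_0=C_0(b,f,T)$. On a network, both $\Phi$ and (6) apply to arbitrary random vectors of paths.

**Lemma 6.** *Let $\mu$ satisfy (LI).*

*(a) On a balanced graphop with degree law $\mu$, equation (4) has a unique solution $X$, and $\Phi^n0\to X$.*

*(b) Let networks have degree laws converging to $\mu$ in $\mathcal W_1$, and let $X^N$ solve (1). Then*
$$\lim_n\limsup_N\sup_Y\operatorname{dist}_T(\Phi_N^nY,X^N)=0.$$
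*Moreover, if $\operatorname{dist}_T(Y^N,\Phi_NY^N)\to0$, then $\operatorname{dist}_T(Y^N,X^N)\to0$.*

*Proof.* Set $\varphi_0=1$ and $\varphi_{n+1}(t)=1\wedge C_0\int_0^t\omega(\varphi_n)$. These functions decrease to a limit satisfying $\varphi(t)\le C_0\int_0^t\omega(\varphi)$. By Lemma 5 and Osgood's lemma, $\varphi=0$.

By (6), $\operatorname{dist}_T(\Phi^nX,\Phi^nY)\le\varphi_n(T)$ for all $X,Y$. Hence $\Phi^n0$ is Cauchy. Its limit is a fixed point by (6), and there is only one fixed point. This proves (a).

In (b), the corresponding functions $\varphi_n^N$ converge to $\varphi_n$ for each $n$, which gives the first claim. For the second, (6) gives $\operatorname{dist}_T(Y^N,\Phi_N^nY^N)\to0$ for each fixed $n$. Now apply the first claim. $\square$

**Remark (directed and signed weights).** The propagation of independence in [10] extends to the same threshold. Let $w^N$ be arbitrary real matrices, and put $d_i=\sum_j(|w_{ij}|+|w_{ji}|)$. Assume that the laws of the $d_i$ converge in $\mathcal W_1$ to a law satisfying (LI), and that $\frac1N\sum_i\max_j|w_{ij}|\to0$. Then (6) and Lemma 6(b) hold unchanged.

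Let $\bar X_i$ be the independent processes obtained by replacing $f(X_i,X_j)$ in (1) with $\int f(\bar X_i,v)\,\mathrm{Law}(\bar X_j)(dv)$. A conditional variance computation and the Cauchy–Schwarz inequality give
$$\operatorname{dist}_T(\bar X,\Phi_N\bar X)\le\frac CN\sum_i\Big(\sum_jw_{ij}^2\Big)^{1/2}\to0 .$$
Hence $\operatorname{dist}_T(X^N,\bar X)\to0$.

## 3. The dynamics can be read from a bounded sample

Tree-indexed observables are central in [10]. We use a sampled tree, and record its coincidences so that strong links are retained.

The measure $(1+d)m$ is invariant for $P$ and dominates $m$. Therefore

$$\mathrm{Law}(x_v)\le(1+d)m\quad\text{for every }v,\qquad\|Pg\|_1\le\int(1+d)|g|\,dm.\tag{7}$$

On a balanced graphop, run the walk on the $M$-ary tree of depth $n$. Expectations below are taken first over the inputs, with the walk fixed, and then over the walk. Put $Y_v^0=0$. For $v$ of depth less than $n-k$, define
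$$Y_v^{k+1}=\Gamma\Big(\xi_{x_v}+\int_0^\cdot\Big[\frac{1+d(x_v)}M\sum_{u\text{ child of }v}f(Y_v^k,Y_u^k)-f(Y_v^k,Y_v^k)\Big]\Big).$$
Thus $Y_o^n$ is a continuous function of $(d(x_v),\xi_{x_v})_v$, and this function does not depend on the graphop.

**Lemma 7.** *Let $X^k=\Phi^k0$ and $\varepsilon_k=\mathbb E[1\wedge\|Y_o^k-X^k_{x_o}\|_T]$. Then $\varepsilon_0=0$ and*
$$\varepsilon_{k+1}\le C\big(\varepsilon_k+\omega(\varepsilon_k)+(1+\omega(1))M^{-1/2}\big).$$

*Proof.* Fix a time $s$ and a point $x$ for which $\nu^c_x$ is atomless. Let $\mathcal G$ be generated by the inputs in $[x]$, and put $\eta_y=f(X_x^k(s),X^k_y(s))$. Its conditional expectation given $\mathcal G$ is
$$\bar\eta_y=\eta_y\quad\text{if }y\in[x],\qquad \bar\eta_y=\int f(X^k_x(s),v)\,\mathrm{Law}(X^k_y(s))(dv)\quad\text{otherwise}.$$
Consequently, $\bar\eta=\int\bar\eta_y\,p_x(dy)$ satisfies
$$(1+d(x))\,\bar\eta-\eta_x=F_x[X^k](s).$$

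For $p_x\otimes p_x$-a.e. $(y,y')$, either one of $y,y'$ lies in $[x]$, or the three components $[x],[y],[y']$ are distinct. This is because components are countable and $p_x$ has no atoms outside $[x]$. In both cases $\eta_y$ and $\eta_{y'}$ are conditionally independent given $\mathcal G$. So, for independent $y_1,\dots,y_M\sim p_x$, the cross terms vanish in
$$\mathbb E\Big|\frac1M\sum_l(\eta_{y_l}-\bar\eta)\Big|^2\le\frac{4\|f\|_\infty^2}M.$$

Let $\varepsilon_k(x)$ be the error conditioned on $x_o=x$. The subtree below a child $u$ is a walk started at $x_u$. Replacing $Y^k$ by $X^k$ in the definition of $Y_o^{k+1}$ and using the last bound, we get
$$\varepsilon_{k+1}(x)\le C(1+d(x))\big(\varepsilon_k(x)+P\varepsilon_k(x)+M^{-1/2}\big).$$
Integrate in $x$, using the invariance of $(1+d)m$ and (5). $\square$

**Proposition 8.** *Let the degree laws of the networks converge in $\mathcal W_1$ to a law satisfying (LI).*

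*(a) For every bounded Lipschitz $\psi$, $\operatorname{Var}\int\psi\,d\mathcal L_N\to0$.*

*(b) If the marked walk statistics converge, then $\mathcal L_N$ converges in probability to a deterministic limit.*

*(c) If they converge to those of $(A,\lambda)$, then the conclusions of Theorem 1(a) hold.*

*Proof.* Lemmas 6 and 7 give

$$\lim_n\limsup_M\limsup_N\mathbb E\big[1\wedge\|X^N_{x_o}-Y_o^n\|_T\big]=0.\tag{8}$$

(a) Take two independent walks $(x_v)$ and $(x'_v)$ that use the same family of inputs. Then
$$\mathbb E\Big(\int\psi\,d\mathcal L_N\Big)^2=\mathbb E\big[\psi(d_{x_o},X^N_{x_o})\,\psi(d_{x_o'},X^N_{x_o'})\big].$$
By (8), both paths can be replaced by their tree approximations at arbitrarily small cost. By (7), the walks meet with probability at most $|\mathcal T|^2\max_j(1+d_j)/N$. This tends to zero by uniform integrability. Given two disjoint walks, the two approximations are independent. This proves (a).

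(b) Given the marks and $\Pi$, the inputs $(\xi_{x_v})$ are equal within blocks of $\Pi$ and independent between blocks. Their conditional law depends continuously on the marks. Hence the law of $(d(x_o),Y^n_o)$ converges for each $n$ and $M$. By (8), $\mathbb E\mathcal L_N$ is Cauchy in the bounded-Lipschitz metric. Together with (a), this proves (b).

(c) Let $y$ be the position of a child of the root $x=x_o$, and consider
$$\frac{\nu_x\{y\}-\nu_y\{x\}}{(1+d(x))(1+d(y))}=\frac{p_x\{y\}}{1+d(y)}-\frac{p_y\{x\}}{1+d(x)}.$$
The product $p_x\{y\}^i\,p_y\{x\}^j$ is the conditional probability that $i$ further children of the root land on $y$ and $j$ children of $y$ land on $x$. So the mean square of the displayed quantity is a continuous function of the walk statistics. It vanishes for networks, and therefore for $A$. Thus $A$ is balanced.

Lemmas 6(a) and 7 now apply to $A$. They give the analogue of (8) for the solution of (4), which identifies the limit in (b). $\square$

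## 4. Proofs of Theorems 1 and 4

Action convergence does not directly record whether two sampled vertices are equal. We recover this information from colourings, as is done for bounded degrees in [17]. Step 1 below is similar to the "lift and repair" argument of [14].

**Proposition 9.** *Suppose that $A_N\to A$, the inputs are compatible with $\lambda$, and the degrees $d^N$ are uniformly integrable. Then the marked walk statistics converge to those of $(A,\lambda)$.*

*Proof.* Fix $\mathcal T$. For functions $h_v$ with values in $[0,1]$,

$$\mathbb E\prod_vh_v(x_v)=\int G_o\,dm,\qquad\text{where }G_v=h_v\prod_{u\text{ child of }v}\frac{G_u+AG_u}{1+d}.\tag{9}$$

This recursion is stable along any sequence of graphops with uniformly integrable degrees. Indeed, suppose that $[-1,1]$-valued functions satisfy it up to errors tending to zero in probability. By (7) and induction from the leaves, their $L^1$ distance from the exact $G_v$ tends to zero.

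*Step 1: transferring colourings.* Let $c:\Omega\to[k]$ be Borel. Let $\phi_v$ be continuous $[0,1]$-valued functions of $(d,\lambda)$. Apply compatibility to the finite tuple $g$ consisting of:

* the constant $1$;
* the indicators of the colour classes;
* all $G_v$ arising from $h_v=\phi_v(d,\lambda)\mathbf 1\{c=k_v\}$ and from $h_v=\mathbf 1\{c=k_v\}$, for all colour assignments $(k_v)$.

The first coordinate of $g^N$ tends to $1$ in probability. By uniform integrability, its image under $A_N$ differs from $d^N$ by $o(1)$ in $L^1$. Thus $(d^N,\lambda^N,g^N,A_Ng^N)$ converges in law to $(d,\lambda,g,Ag)$. Every continuous identity satisfied by the latter therefore holds for the former, up to $o(1)$ in probability.

In particular, the indicator coordinates can be rounded to a colouring $c_N$ of $[N]$, and the remaining coordinates satisfy the recursion (9) approximately. By stability,

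$$\mathbb E\prod_v\phi_v(d^N_{x_v},\lambda^N_{x_v})\mathbf 1\{c_N(x_v)=k_v\}\ \longrightarrow\ \mathbb E\prod_v\phi_v(d(x_v),\lambda_{x_v})\mathbf 1\{c(x_v)=k_v\}.\tag{10}$$

The same holds with all $\phi_v$ replaced by $1$.

We can also argue in the opposite direction. Start from arbitrary $k$-colourings $c_N'$ of $[N]$, and form the same tuples on $[N]$ with $\phi_v=1$. Action convergence supplies tuples on $\Omega$ whose laws are within $o(1)$ of theirs. These laws are tight, so continuous identities again transfer. We obtain colourings $c''_N$ of $\Omega$ such that the laws of $(c'_N(x_v))_v$ and $(c''_N(x_v))_v$ differ by $o(1)$.

*Step 2: colours detect coincidences.* Let $\Theta$ be the expected number of pairs $u\ne v$ with $x_u=x_v$. Let $\Theta(c)\ge\Theta$ be the expected number with $c(x_u)=c(x_v)$. Define $\Theta_N$ and $\Theta_N(\cdot)$ in the same way on $[N]$.

Averaging over uniformly random colourings shows that some $k$-colouring $c_N'$ satisfies $\Theta_N(c_N')\le\Theta_N+|\mathcal T|^2/k$. By Step 1,
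$$\Theta\le\Theta(c_N'')\le\Theta_N+|\mathcal T|^2/k+o(1).$$
Since $k$ is arbitrary, $\Theta\le\liminf\Theta_N$.

Since $\Omega$ is standard Borel, for each $\varepsilon>0$ there is a finite colouring $c$ with $\Theta(c)\le\Theta+\varepsilon$. The colourings $c_N$ in (10) then satisfy
$$\limsup_N\big(\Theta_N(c_N)-\Theta_N\big)\le\varepsilon .$$
So, both on $\Omega$ and on $[N]$, the partition of $\mathcal T$ by colours equals $\Pi$ with probability at least $1-\varepsilon-o(1)$.

Now sum (10) over the colour assignments that induce a given partition, and let $\varepsilon\to0$. Products of bounded continuous functions determine weak convergence, so the proposition follows. $\square$

### Proof of Theorem 1

*Reduction to uniformly integrable degrees.* Suppose that $m_N(B_N)\to0$. Action convergence gives functions $g_N$ on $\Omega$ such that $\mathrm{Law}(g_N,Ag_N)$ is within $o(1)$ of $\mathrm{Law}(\mathbf 1_{B_N},A_N\mathbf 1_{B_N})$. Then $g_N\to0$ in probability, and $\|Ag_N\|_1\le\int d\,|g_N|\,dm\to0$. Hence

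$$A_N\mathbf 1_{B_N}\to0\quad\text{in probability.}\tag{11}$$

The same argument, applied to the constant $1$, shows that $d^N\to d$ in law.

Choose $K_N\to\infty$ so slowly that $\int(d^N\wedge K_N)\,dm_N\to\int d\,dm$. Then $d^N\wedge K_N$ is uniformly integrable. Delete all edges meeting $B_N=\{d^N>K_N\}$, and call the resulting network $A_N'$. Its degrees are bounded by $d^N\wedge K_N$.

Off $B_N$ we have $|A_Ng-A'_Ng|\le A_N\mathbf 1_{B_N}$ whenever $|g|\le1$. By (11), $A_N'\to A$ and compatibility is preserved. Both $d_i$ and $\max_jw_{ij}$ change by $o(1)$ in probability. The degree laws of $A_N'$ converge in $\mathcal W_1$.

The solution $X^N$ on the original network satisfies
$$\operatorname{dist}_T(X^N,\Phi_N'X^N)\le m_N(B_N)+C\int_{B_N^c}A_N\mathbf 1_{B_N}\,dm_N\to0,$$
because the last integrand is dominated by $d^N\wedge K_N$. By Lemma 6(b), we may replace $A_N$ by $A'_N$.

*(a)* This now follows from Propositions 8 and 9.

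*(b)* The integral over $x$ of
$$\frac{\sum_y\nu_x\{y\}^2}{(1+d(x))^2}=\sum_yp_x\{y\}^2-\frac{2p_x\{x\}}{1+d(x)}+\frac1{(1+d(x))^2}$$
is a continuous function of the walk statistics. Also,
$$\max_jw_{ij}^2\le\sum_jw_{ij}^2\le d_i\max_jw_{ij}.$$
These two facts give the criterion for $A$ to be atomless.

If $A$ is atomless, the laws in (4) solve (3) by Itô's formula. Conversely, let $\rho$ be a weak solution of (3), that is, a Borel family of weakly continuous curves of probability measures satisfying (3) in distributions. For a.e. $x$ its drift is Lipschitz in the state, uniformly in time. By uniqueness for the linear continuity or Fokker–Planck equation, $\rho_x$ gives the time marginals of the process with that drift. These processes solve (4). Hence $\rho$ is unique.

*(c)* Take $\ell=2$, $b=0$, $f(u,v)=(0,\sin v_1)$ and $\xi_x=(U_x,0)$, with $U_x$ uniform on $[0,2\pi]$. Under (3) the second coordinate stays at zero. Under (4) it equals $t\sum_yw(x,y)\sin U_y$, whose variance is $\frac{t^2}2\sum_yw(x,y)^2$. This is positive on a set of positive measure. $\square$

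### Proof of Theorem 4

Proposition 8 gives everything except the "only if" statement. For that, we make the dynamics compute (9).

Fix $\mathcal T$, Lipschitz functions $\phi_v:\mathbb R\to[0,1]$, and a colour assignment $(k_v)$ in $[k]$. Give each particle a frozen coordinate $c_i$, with the $c_i$ i.i.d. uniform on $[k]$. Add a clock coordinate equal to $t$, and finitely many register coordinates starting at $0$. Take $b=0$ and
$$f(u,u')=\sum_l\chi_l(u'_{\rm clock})\,g_l(u')\,e_l .$$
Here $e_l$ is the direction of register $l$, and the $\chi_l$ are smooth bumps of integral one on successive disjoint time intervals. Each $g_l$ is a bounded Lipschitz function of the colour and the earlier registers. Register $l$ then ends with the value $A_Ng_l$.

In this way we compute first $d=A_N1$, and then the $A_NG_u$ in (9) from the leaves upward, for $h_v=\phi_v(d)\mathbf 1\{c=k_v\}$. The required $g_l$ are bounded and Lipschitz, because $(z,d)\mapsto z/(1+|d|)$, clipped to $[0,1]$, is Lipschitz.

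Convergence of $\mathcal L_N$ therefore implies convergence of $\mathbb E\int G_o\,dm_N$. Hence $(d(x_v),c(x_v))_v$ converges in law. Its colour partition differs from $\Pi$ with probability at most $|\mathcal T|^2/k$. Letting $k\to\infty$ finishes the proof. $\square$

## 5. Proof of Theorem 2

Order passes from one layer of hubs to the next in a time inversely proportional to their degree. When (LI) fails, these times are summable. We fix an arbitrary horizon $T$ throughout.

### 5.1 Two preliminaries

*Convergence in $L^1$ implies action convergence.* Suppose that step kernels $W_N$ converge to $W$ in $L^1$. A function $g$ on $[N]$ with $|g|\le1$ is a step function, and $\|A_Ng-Ag\|_1\le\|W_N-W\|_1$. Conversely, if $g^N$ are the cell averages of a bounded $g$ on $(0,1)$, then $(g^N,A_Ng^N)\to(g,Ag)$ in $L^1$. The set of laws of $(g,Ag)$ is tight, hence totally bounded, so Hausdorff convergence follows.

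*The Möbius structure* [18, 19, 20]. If $\dot\theta=\operatorname{Im}(H(t)e^{-\mathrm i\theta})$, then $\zeta=e^{\mathrm i\theta}$ solves

$$\dot\zeta=\tfrac12\big(H-\bar H\zeta^2\big).\tag{12}$$

The flow $\Psi_t$ of (12) consists of Möbius automorphisms of the unit disc. It maps the uniform measure on the circle to the Poisson kernel with mean $z=\Psi_t(0)$.

The *discrepancy* of a family of phases is the supremum, over arcs, of the difference between its empirical measure and the uniform measure. Suppose that it is at most $\Delta$ at the starting time. The function $\Psi_t^j$ (the $j$-th power) has total variation $2\pi j$ on the circle, and its mean is $z^j$. Integration by parts gives, **for every $H$ and at all later times**,

$$\big|\text{empirical mean of }e^{\mathrm ij\theta(t)}-z(t)^j\big|\le2\pi j\Delta,\qquad j=1,2.\tag{13}$$

### 5.2 The kernel, and non-uniqueness

Define $s_0=1$, and define $s_k$ by $\omega(s_k)=2^{-k}\omega(1)$ for $k\ge1$. Put
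$$I_k=(s_{k+1},s_k],\qquad M_k=\int_{I_k}Q=2^{-k-1}\omega(1),\qquad D_k=Q(s_k).$$
Then $D_k\le Q\le D_{k+1}$ on $I_k$, and $D_k>0$ for $k\ge1$. Moreover,
$$\int_{I_k}\frac{ds}{\omega}\ge\frac1{D_{k+1}}\int_{I_k}\frac Q\omega=\frac{\log2}{D_{k+1}}.$$
By Lemma 5, $\sum_{k\ge1}1/D_k<\infty$. Since $D_k$ is nondecreasing,

$$t_k:=\sum_{l\ge k}\frac{48}{D_l}\to0,\qquad\frac{D_k}k\to\infty.\tag{14}$$

Let $\pi_{k,k+1}=\frac16$ and $\pi_{k+1,k}=\frac13$ for $k\ge0$. Let $\pi_{00}=\frac56$ and $\pi_{kk}=\frac12$ for $k\ge1$, and let all other entries vanish. Define
$$W(x,y)=Q(x)Q(y)\,\frac{\pi_{kl}}{M_l}\qquad(x\in I_k,\ y\in I_l).$$
This kernel is symmetric, and $\int_{I_l}W(x,y)\,dy=\pi_{kl}Q(x)$. Its degree function is $Q$, so its degree law is $\mu$. Let $A$ be the associated graphop.

By §5.1, Poisson kernels with real means $z(t,x)$ solve the Vlasov equation with uniform initial data whenever
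$$z=\mathcal Sz,\qquad(\mathcal Sz)(t,\cdot)=\tanh\Big(\frac12\int_0^tAz(s,\cdot)\,ds\Big).$$
The map $\mathcal S$ preserves order. Hence $\mathcal S^j1$ decreases to a fixed point $z$, by dominated convergence.

Let $\underline z(t,x)=\frac14$ if $x\in I_k$, $k\ge1$ and $t\ge t_k$, and let $\underline z=0$ otherwise. For $x\in I_k$ we have $A\underline z\ge D_k/24$ during $[t_{k+1},t_k]$. Thus $\mathcal S\underline z(t,x)\ge\tanh1>\frac14$ for $t\ge t_k$.

It follows that $\mathcal S\underline z\ge\underline z$, and so $z\ge\underline z$. This solution is non-uniform at every positive time. Its rotations are distinct solutions with the same initial data, which proves (c).

### 5.3 The networks

For large $n$, put $K=D_n$. By (14), we can choose an integer $L=L_n$ with
$$n+\log K=o(\log L),\qquad\log L=o(K).$$
Put $N=L^7$ and $\Lambda=K^3$. Divide $(0,1]$ into $L$ cells $(\frac{a-1}L,\frac aL]$, each representing $L^6$ vertices. Assign roles as follows.

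* The last cell is the *seed*, denoted by $*$.
* The preceding $\lfloor LM_n/K\rfloor$ cells have *level* $n$ and weight $Q_a=K$.
* Any other cell contained in some $I_k$ with $k<n$ has level $k$ and weight $Q_a=Q(a/L)$.
* The remaining cells have weight $0$.

For cells $a,a'$ of levels $k,l$, set $W_{aa'}=Q_aQ_{a'}\pi_{kl}/M_l$. Set
$$W_{**}=\Lambda L,\qquad W_{*a}=W_{a*}=1/L\quad(a\ne*).$$
All other entries are zero. For vertices $i\in a$ and $j\in a'$, let $w_{ij}=W_{aa'}/N$.

All weights $Q_a$ are at most $K$, and those of level $k$ are at least $D_k$. For large $n$,

$$\frac{M_k}2\le\frac1L\sum_{a\text{ of level }k}Q_a\le M_k\qquad(0\le k\le n).\tag{15}$$

Indeed, rounding loses at most $3K/L=o(M_n)$ at each level. Level $0$ also loses the reassigned cells, whose total length is $o(1)$.

The step kernels converge to $W$ almost everywhere. By (15), their integrals are at most $\omega(1)+o(1)=\iint W+o(1)$. Fatou's and Scheffé's lemmas give convergence in $L^1$. Also $\max w_{ij}=L^{-6+o(1)}\to0$.

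A vertex outside the seed has degree at most $Q_a+L^{-2}$. The levels below $n$ contribute at most $\int Q^p$ to $\frac1L\sum_aQ_a^p$. Level $n$ contributes at most $M_nK^{p-1}\le\int_{I_n}Q^p$. The seed contributes at most $(\Lambda+1)^p/L\to0$ to the $p$-th degree moment. This proves (a).

### 5.4 Instantaneous ordering

Let $Z_a$ be the mean of $e^{\mathrm i\theta}$ over cell $a$. All phases in that cell obey (12) with the same field
$$H_a=\frac1L\sum_{a'}W_{aa'}Z_{a'}.$$
With probability tending to one, the initial data have two properties:

* every cell has discrepancy at most $\Delta=L^{-3}\log L$;
* $|Z_*(0)|\ge L^{-3}/\log L$.

The first follows from the Dvoretzky–Kiefer–Wolfowitz inequality and a union bound. The second follows from the central limit theorem. The rest of the argument is deterministic. Rotate all phases so that $Z_*(0)>0$, and put $t_*=K^{-2}$.

**Step 1: the seed orders before the other cells move.** Let $R(t)=\sup_{s\le t}|Z_*(s)|$. Let $u(t)$ be the largest displacement, up to time $t$, of a phase outside the seed. For $a\ne*$ we have $|Z_a|\le2\pi\Delta+u$. Hence
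$$u(t)\le t\big[K(2\pi\Delta+u(t))+L^{-2}R(t)\big],$$
and therefore

$$u(t)\le\frac{4\pi\Delta}K+\frac{2R(t)}{K^2L^2}\qquad(t\le t_*).\tag{16}$$

Write $H_*=\Lambda Z_*+g$, so that $|g|\le L^{-1}\max_{a\ne*}|Z_a|$. Since $\Delta\le R(0)\log^2L$, (16) gives $|g|\le L^{-1/2}R$ for $t\le t_*$. The same bound holds trivially whenever $R\ge\frac12$.

By (13), the mean of $e^{2\mathrm i\theta}$ over the seed is within $8\pi\Delta$ of $Z_*^2$. Averaging (12) over the seed gives, at all these times,

$$\Big|\dot Z_*-\frac\Lambda2Z_*(1-|Z_*|^2)\Big|\le4\pi\Lambda\Delta|Z_*|+|g|\le2L^{-1/2}R.\tag{17}$$

If $R/2\le|Z_*|\le\frac12$, this implies $\frac d{dt}|Z_*|\ge\frac\Lambda4|Z_*|$. So $|Z_*|$ increases, and equals $R$, until it reaches $\frac12$. This happens before $t_*$, because $\Lambda t_*=K\gg\log L$. The same inequality prevents $|Z_*|$ from falling below $\frac12$ afterwards.

Thus $R\le2|Z_*|$ at all times, and (17) gives $|\frac d{dt}\arg Z_*|\le4L^{-1/2}$. We conclude that

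$$|Z_*|\ge\tfrac12\quad\text{and}\quad\arg Z_*=o(1)\qquad\text{uniformly on }[t_*,T].\tag{18}$$

**Step 2: an invariant sector.** At time $t_*$, each cell $a\ne*$ has discrepancy at most $\Delta'=\Delta+u(t_*)$. By (16), $K\Delta'=o(L^{-2})$.

Let $z_a$ solve (12) with field $H_a$ and $z_a(t_*)=0$. By (13), $|Z_a-z_a|\le2\pi\Delta'$ on $[t_*,T]$. Hence
$$H_a=\frac1L\sum_{a'\ne*}W_{aa'}z_{a'}+h_a,\qquad h_a=L^{-2}\big(Z_*+o(1)\big),$$
uniformly in $a$ and $t$. By (18), $|\arg h_a|\le\pi/6$ and $\operatorname{Re}h_a\ge L^{-2}/4$.

Let $\Sigma$ be the closed sector $\{|\arg z|\le\pi/3\}$. Whenever all the $z_a$ lie in $\Sigma$, every $H_a$ lies in its interior. If $H$ lies in the interior, then at $z=re^{\pm\mathrm i\pi/3}$ with $r\ge0$,
$$\operatorname{Im}\big(e^{\mp\mathrm i\pi/3}\dot z\big)=\tfrac12(1+r^2)\operatorname{Im}\big(e^{\mp\mathrm i\pi/3}H\big).$$
So the velocity points strictly into $\Sigma$ along the whole boundary. By continuity of the $H_a$, there is no first exit time. All the $z_a$ and $H_a$ stay in $\Sigma$ on $[t_*,T]$.

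**Step 3: the cascade.** If $\operatorname{Re}z_a\le\frac14$, then $|z_a|\le\frac12$. Also $|H_a|\le2\operatorname{Re}H_a$. In that case (12) gives $\operatorname{Re}\dot z_a\ge\frac14\operatorname{Re}H_a>0$. Therefore $y_a=\min(\operatorname{Re}z_a,\frac14)$ is nondecreasing, and
$$y_a(t)\ge\min\Big(\frac14,\ \frac14\int_{t_*}^t\operatorname{Re}H_a\Big).$$

Let $\underline y_k$ be the minimum of $y_a$ over level $k$. At level $n$, (15) gives $\operatorname{Re}H_a\ge\frac14(K\underline y_n+L^{-2})$. So $\underline y_n$ reaches $\frac14$ by time
$$t_*+\frac{16}K\log(1+KL^2)=o(1).$$

Now let $1\le k<n$. Once $\underline y_{k+1}=\frac14$, (15) gives $\operatorname{Re}H_a\ge D_k/48$ at level $k$. Thus $\underline y_k$ reaches $\frac14$ within a further time $48/D_k$. By induction, $\underline y_k=\frac14$ from time $t_k+o(1)$ on.

Given $t\in(0,T]$, choose $k\ge1$ with $t_k<t$. Since $\operatorname{Re}z_a\ge0$ for all $a\ne *$,
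$$\operatorname{Re}r_N(t)=\frac1L\sum_a\operatorname{Re}Z_a(t)\ge\frac{|I_k|}4-o(1).$$
This proves (b). $\square$

## 6. Proof of Theorem 3

Write $Z=Z_N$. The equations are $\dot\theta_j=\kappa_j\operatorname{Im}(Ze^{-\mathrm i\theta_j})$.

### Part (a)

Put $\alpha=1/(\gamma-1)$, $\beta=3-\gamma=2-1/\alpha$ and $K=N^{\alpha/2}$. Write $Z=Re^{\mathrm i\psi}$ and $S(t)=\int_0^tR$. Then

$$\dot R=\frac RN\sum_j\kappa_j^2\sin^2(\theta_j-\psi),\qquad|\theta_j(t)-\theta_j(0)|\le\kappa_jS(t).\tag{19}$$

For $1\le2^k\le\sqrt N$, let $B_k=\{j:N2^{-k-1}<j\le N2^{-k}\}$. For large $N$ we have $|B_k|\ge N2^{-k-2}$, and $2^{k\alpha}\le\kappa_j\le2^{(k+1)\alpha}$ on $B_k$.

By Chebyshev's inequality and a union bound, with probability tending to one the mean of $e^{2\mathrm i\theta_j(0)}$ over each $B_k$ has modulus at most $\frac14$. Conditioning on all phases except $\theta_1(0)$ shows that $\mathbb P(R(0)<1/N)=O(N^{-\alpha})$. We work on the event where the block bounds hold and $R(0)\ge1/N$.

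If $2^{(k+1)\alpha}S(t)\le\frac18$, the mean of $e^{2\mathrm i\theta_j(t)}$ over $B_k$ has modulus at most $\frac12$. The mean of $\sin^2(\theta_j-\psi)$ over $B_k$ is then at least $\frac14$. So (19) gives $\dot R\ge\frac1{16}2^{k\alpha\beta}R$.

While $S\le\frac1{16}$, take the largest admissible $k$. This gives
$$\dot R\ge c\,\dot S\,\min(K,1/S)^\beta$$
with $c=c(\gamma)>0$. Integrating,
$$\dot S=R\ge\frac1N+cS\min(K,1/S)^\beta .$$
Hence $S$ reaches $1/K$ at a time $O(K^{-\beta}\log N)=o(1)$. After that, $\dot S\ge cS^{1-\beta}$. Therefore $S^\beta\ge c\beta(t-o(1))$, and
$$R(t)\ge c\big(c\beta(t-o(1))\big)^{(1-\beta)/\beta}$$
as long as $S\le\frac1{16}$. Once $S$ exceeds $\frac1{16}$, monotonicity of $R$ gives $R\ge c\,16^{\beta-1}$. Since $(1-\beta)/\beta=(\gamma-2)/(3-\gamma)$, this proves (a).

### Part (b)

By reflection, assume that $\theta_1(0)=\pi/2$. Write $Z=U+\mathrm iV$ and $v(t)=\int_0^tV$. Then
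$$\dot\theta_j=\kappa_j(V\cos\theta_j-U\sin\theta_j).$$
The cube $[0,\pi]^N$ is invariant, and $V\ge0$ on it. Since $\frac1N\sum_j\kappa_j\le1$, we have $\frac1N\sum_j|\dot\theta_j|\le2V$. Using (5) for the second bound, we get

$$\frac1N\sum_j\int_0^t|\dot\theta_j|\le2v(t),\qquad|U(t)-U(0)|\le2\omega(v(t)).\tag{20}$$

Because $\max_j\kappa_j/N\to0$, we have $U(0)\to\frac12$ in probability. So there is $v_0>0$ such that, with probability tending to one, $U\ge\frac14$ as long as $v\le v_0$.

Let $p_k=\mu(2^k,\infty)$. The hypothesis gives $\sum_k2^{-k}\log(1/p_k)<\infty$. Let $k_N$ be the largest $k$ with $p_k\ge N^{-1/2}$. Then $k_N\to\infty$, and
$$\log N\le2\log(1/p_{k_N+1})=o(2^{k_N}).$$
The sets $\{j:\kappa_j>2^k\}$, $0\le k\le k_N$, are initial segments of length at least $Np_k-1\ge\sqrt N-1$. By Hoeffding's inequality, with probability tending to one each of them contains at least $Np_k/8$ oscillators starting at $\pi$.

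For such an oscillator, put $\phi=\pi-\theta_j$. As long as $\phi\le\pi/3$ and $v\le v_0$,
$$\dot\phi=\kappa_j(V\cos\phi+U\sin\phi)\ge2^k\Big(\frac V2+\frac\phi8\Big).$$
Suppose that $v(t)\ge a$, where $0<a\le1$. Unless $v$ first reaches $v_0$, this inequality forces $\phi$ to reach $\pi/3$ by time $t+8\cdot2^{-k}\log(3/a)$. With (20), we obtain

$$v(t)\ge a\quad\Longrightarrow\quad v\Big(t+8\cdot2^{-k}\log\frac3a\Big)\ge\min\Big(v_0,\frac{p_k}{16}\Big)\qquad(0\le k\le k_N).\tag{21}$$

Since $|\dot\theta_1|\le\kappa_1$, we have $\sin\theta_1\ge\frac12$ on $[0,1/\kappa_1]$. Thus $v(1/\kappa_1)\ge1/(2N)$, and $1/\kappa_1\to0$.

Apply (21) first with $k=k_N$, which costs time $o(1)$. Then apply it with $k_N-1,k_N-2,\dots$. For each fixed $k$, the function $v$ reaches $\min(v_0,p_k/16)$ by time
$$o(1)+8\sum_{l\ge k}2^{-l}\log\frac{48}{p_{l+1}}.$$
The series converges. Given $t>0$, choose $k$ so that this tail is less than $t$. This proves (b). $\square$
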